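\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hgt}{\operatorname{ht}}

\title{\bf Minimal generators of the centralizer of the Cartan subalgebra\\
in $U(\g)$ for every simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We determine the least number of generators of the centralizer of a Cartan subalgebra $\h$ in the enveloping algebra of any complex simple Lie algebra $\g$. It equals the number of maximal parabolic subalgebras containing $\h$. Apart from a basis of $\h$, the generators can be taken to be monomials $f_\gamma e_{\beta_1}\cdots e_{\beta_k}$ with linearly independent positive roots $\beta_1,\dots,\beta_k$, so that their degree is at most the rank plus one. The proof reduces the question to a family of bilinear forms on the positive part of $U(\g)$. These forms are computed with simple reflections and are spanned by the squares of dual PBW root vectors. For $gl_n$, one Casimir element for each of the $2^n-1$ nonempty sets of indices gives a minimal generating set. The corresponding count is also established for the quantum groups $U_q(\g)$.
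\end{abstract}
\hrule

\section{Introduction}

Take the elements of $U(sl_3)$ which commute with the diagonal matrices. Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} identified this centralizer with a special Racah algebra, which explains why Racah polynomials relate different Gelfand--Tsetlin bases. It is generated by six elements: two Cartan elements, the two Casimir elements of $sl_3$, and the Casimir elements of two copies of $sl_2$. These authors asked what happens for $sl_n$, for an arbitrary simple Lie algebra, and for quantum groups.

Our aim is to find a generating set of the smallest possible size in all these cases. Let $\g$ be a complex simple Lie algebra of rank $r$, let $\Z$ be the centralizer in $U(\g)$ of a Cartan subalgebra $\h$, and let $N$ be the number of maximal parabolic subalgebras containing $\h$. The main result, Theorem~\ref{th:main}, is that \emph{$\Z$ can be generated by $N$ elements, and not by fewer}. The generators are a basis of $\h$ and $N-r$ monomials of degree at most $r+1$, each containing a single negative root vector. The values of $N$ are:
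\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$A_r$&$B_r,\ C_r$&$D_r$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$2^{r+1}-2$&$3^r-1$&$3^r-r2^{r-1}-1$&$12$&$240$&$1278$&$17642$&$881760$
\end{tabular}
\end{center}
The defining relations between these generators are not determined here.

\subsection*{On the centralizer of the Cartan subalgebra}

Simple weight modules of $\g$ with a given weight in their support correspond to simple $\Z$-modules \cite{Lem}. This has long been used in their study \cite{BL}, most recently to classify all simple weight modules of $sl_3$ \cite{GHN}.

The generating set available for general $\g$ consists of $\h$ and one monomial for each minimal list of roots with sum zero. It is described in \cite{AFFT}, along with an algorithm for the relations and an explicit treatment of rank two. Its Poisson counterpart is worked out for classical types in \cite{CLMZ,CLMZZ}. This set is very large. For $gl_{10}$ it has $1\,112\,083$ elements, whereas $1023$ will be seen to suffice. It always contains a monomial whose degree is the Coxeter number, which is $30$ for $E_8$, whereas degree $9$ suffices. On the other hand, Millson and Toledano Laredo \cite{MTL} proved that $\h$, the centre of $U(\g)$ and the Casimir elements of the root $sl_2$ subalgebras generate $\Z$ only for $sl_2$ and $sl_3$. To our knowledge, the least number of generators was not known in any infinite family.

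The answer cannot be read off from the semiclassical limit. For $G_2$, the Poisson algebra $S(\g)^\h$ needs at least $13$ generators, and $\Z$ needs only $12$.

\subsection*{On reflections, bricks and shards}

The obstructions to generating $\Z$ from elements of lower height turn out to be indexed by certain linear functionals on the positive part of $U(\g)$. They are the classical limits of the dual PBW root vectors of Lusztig \cite{Lus}, and we move between them with the classical limit of his braid symmetries (see also \cite{Sai}).

Our treatment of these functionals is modelled on the theory of preprojective algebras. There, reflection functors \cite{BK} and stability \cite{King} relate bricks to the elements of the Weyl group with a single descent and to the shards of Reading \cite{Rea}; see \cite{IRRT,Tho,DST}. We borrow this vocabulary and the strategy of Proposition~\ref{pr:bricks}. The deletion and restriction argument of Proposition~\ref{pr:indep} was suggested by \cite{VG}. No result of these theories is used in the proofs.

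\subsection*{Outline}

Notation is fixed in Section~\ref{sec:alg}. In Section~\ref{sec:problem} the search for generators becomes a question about bilinear forms. The effect of one simple reflection on these forms is analyzed in Section~\ref{sec:refl}, and the forms are classified in Section~\ref{sec:bricks}. Section~\ref{sec:main} contains the lower bound and the main theorem. Examples, including $gl_n$, are given in Section~\ref{sec:ex}. Section~\ref{sec:q} deals with quantum groups, and open questions come last.

\section{The algebra $U(\g)$ and its weight zero part}\label{sec:alg}

\paragraph{Roots and Weyl group.}
Let $\Phi\supset\Phi^+$ be the roots and the positive roots of $(\g,\h)$, and let $\alpha_1,\dots,\alpha_r$ be the simple roots. They span a real vector space $E$ and generate a monoid $Q_+$. We write $\hgt$ for the height, and $\nu\le\mu$ if $\mu-\nu\in Q_+$. The Weyl group $W$, with simple reflections $s_i$, acts on $E$ and on $E^*$. If $W_i$ is the subgroup generated by the $s_j$ with $j\neq i$, then
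\begin{equation}
N=\sum_{i=1}^r |W/W_i|\,.
\end{equation}
Taking shortest coset representatives shows that $N-r$ is the number of elements of $W$ with exactly one right descent.

Let $\tau$ be the anti-involution of $U(\g)$ which fixes $\h$ and exchanges the Chevalley generators $e_i$ and $f_i$. Choose root vectors $e_\beta$ for $\beta\in\Phi^+$, and put $f_\beta=\tau(e_\beta)$. The $e_\beta$ span a subalgebra $\n$. From now on,
\[
U=U(\n)=\bigoplus_{\mu\in Q_+}U_\mu\,,\qquad U_\mu=0\quad\text{for }\mu\notin Q_+\,.
\]

\paragraph{The height filtration.}
The centralizer $\Z$ is the weight zero part of $U(\g)$. By the PBW theorem, it is spanned by the elements $p\,\tau(a)u$ with $p\in U(\h)$ and $a,u\in U_\mu$. Let $\Z_{<k}$ be the span of those with $\hgt\mu<k$. Every commutator $[e_i,f_i]$ produced by reordering lowers the height. Hence, for $a,u\in U_\nu$ and $a',u'\in U_{\nu'}$,
\begin{equation}\label{eq:prod}
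\tau(a)u\cdot\tau(a')u'\equiv\tau(a'a)\,uu' \pmod{\Z_{<\hgt(\nu+\nu')}}\,.
\end{equation}

\section{The general problem: generators and bilinear forms}\label{sec:problem}

\paragraph{The spaces of forms.}
For a given weight $\mu$, put $\Pi_\nu=U_\nu U_{\mu-\nu}\subset U_\mu$. The weight $\mu$ will always be clear from the context. Let $\F(\mu)$ be the space of bilinear forms $F$ on $U_\mu$ such that
\begin{equation}\label{eq:F}
F(\Pi_\nu,\Pi_{\mu-\nu})=0\qquad\text{for all }\nu\notin\{0,\mu\}\,.
\end{equation}
These forms detect the elements of $\Z$ which are not obtained from products \eqref{eq:prod}.

\begin{prop}\label{pr:crit}
For each nonzero $\mu\in Q_+$, let $S_\mu\subset U_\mu\times U_\mu$ be a possibly empty set on which no nonzero element of $\F(\mu)$ vanishes identically. Then $\Z$ is generated by $\h$ and the elements $\tau(a)u$ with $(a,u)\in\bigcup_\mu S_\mu$.
\end{prop}
\begin{proof}
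The annihilator of $D_\mu=\sum_{\nu\neq0,\mu}\Pi_{\mu-\nu}\otimes\Pi_\nu$ is $\F(\mu)$. The hypothesis thus says that
\begin{equation}\label{eq:span}
U_\mu\otimes U_\mu=D_\mu+\operatorname{span}\{a\otimes u\ |\ (a,u)\in S_\mu\}\,.
\end{equation}
Suppose that the subalgebra $B$ generated by the given elements contains $\Z_{<k}$, and let $\hgt\mu=k$. By \eqref{eq:prod}, the map $a\otimes u\mapsto\tau(a)u$ sends $D_\mu$ into $B$. By \eqref{eq:span}, it sends all of $U_\mu\otimes U_\mu$ into $B$. So $\Z_{<k+1}\subset B$, and the induction starts with $\Z_{<1}=U(\h)$.
\end{proof}

\paragraph{Bricks and stability.}
The \emph{support} of a nonzero linear functional $c$ on $U_\mu$ is
\[
P(c)=\{\nu\ |\ c(\Pi_\nu)\neq0\}\subset Q_+\,.
\]
Suppose that $\mu=\gamma$ is a positive root. We call $c$ a \emph{brick} of weight $\gamma$ if $c\otimes c\in\F(\gamma)$. This means that $\nu$ and $\gamma-\nu$ both lie in $P(c)$ only when $\nu\in\{0,\gamma\}$. For $\theta\in E^*$, we call $c$ \emph{$\theta$-stable} if
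\[
\theta(\gamma)=0\qquad\text{and}\qquad\theta(\nu)<0\quad\text{for all }\nu\in P(c)\setminus\{0,\gamma\}\,.
\]
We shall prove that the forms $c\otimes c$, with $c$ a brick, span all the spaces $\F(\mu)$, and that every brick is stable for some $\theta$.

\section{The effect of a simple reflection}\label{sec:refl}

\paragraph{Two projections.}
Fix a simple root $\alpha$, with reflection $s$, and write
\[
x=e_\alpha\,,\qquad d=\operatorname{ad}x\,,\qquad[\nu]=\langle\nu,\alpha^\vee\rangle\,.
\]
Let $A\subset U$ be the subalgebra generated by the $e_\beta$ with $\beta\neq\alpha$. It has no weight in $\ZZ\alpha\setminus\{0\}$. Under the adjoint action of the $sl_2$ attached to $\alpha$, it is a direct sum of finite-dimensional irreducible modules spanned by weight vectors. In particular,
\begin{equation}\label{eq:onto}
A_\eta=d^{\,p}(A_{\eta-p\alpha})\qquad\text{for }0\le p\le\max([\eta],0)\,.
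\end{equation}
The usual lift $\dot s$ of $s$ to an automorphism of $\g$ maps $A_\nu$ onto $A_{s\nu}$, and $\dot s^2$ acts on $A_\nu$ by a sign.

One has $U=A\oplus xU=A\oplus Ux$. The projections $\pi_L,\pi_R:U\to A$, with respective kernels $xU$ and $Ux$, are given by
\begin{equation}\label{eq:pi}
\pi_L(ax^kb)=\big((-d)^ka\big)\,b\,,\qquad\pi_R(ax^kb)=a\,(d^kb)\qquad(a,b\in A)\,.
\end{equation}
Putting $B_\nu=A_\nu A_{\mu-\nu}\subset\Pi_\nu$, this gives
\begin{equation}\label{eq:piPi}
\pi_L(\Pi_\nu)\subset\sum_{k\ge0}B_{\nu+k\alpha}\,,\qquad
\pi_R(\Pi_\nu)\subset\sum_{k\ge0}B_{\nu-k\alpha}\,.
\end{equation}
The antipode of $U$ preserves $A$ and $\F(\mu)$ and commutes with $d$ and $\dot s$. It exchanges $xU$ with $Ux$, and $\Pi_\nu$ with $\Pi_{\mu-\nu}$. Each statement below therefore has a mirror image, which needs no separate proof.

A functional \emph{kills} a subspace if it vanishes on it. A bilinear form kills a subspace if it vanishes whenever either argument lies in it. A functional $c$ on $U_\mu$ has two reflections, which are functionals on $U_{s\mu}$:
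\[
c^L=c\circ\dot s\circ\pi_L\,,\qquad c^R=c\circ\dot s\circ\pi_R\,.
\]
The first kills $xU$ and the second kills $Ux$. If $c$ kills $Ux$ then $(c^L)^R=\pm c$, and if $c$ kills $xU$ then $(c^R)^L=\pm c$. For a bilinear form $F$, we define $F^L$ and $F^R$ by making the same substitution in both arguments. The signs then disappear.

\paragraph{Splitting a form.}
The first step is a decomposition of each $\Pi_\nu$.

\begin{lemm}\label{le:split}
If $[\mu]>0$, then $\Pi_\nu=(\Pi_\nu\cap xU)+(\Pi_\nu\cap Ux)$ for every $\nu$. In particular, $U_\mu=xU_{\mu-\alpha}+U_{\mu-\alpha}x$.
\end{lemm}
\begin{proof}
We have $\Pi_\nu=xU_{\nu-\alpha}U_{\mu-\nu}+U_\nu U_{\mu-\nu-\alpha}x+B_\nu$. It is thus enough to treat $ab$, where $a\in A_\nu$ and $b\in A_{\mu-\nu}$ lie in irreducible $sl_2$-modules of highest weights $m$ and $m'$. By mirror symmetry, assume $m\ge m'$.

Let $p=\frac12(m'-[\mu-\nu])+1$, so that $d^pb=0$. The integer $m-m'+[\mu]$ is even and positive, whence $p\le\frac12(m+[\nu])$. We can therefore write $a=(-d)^pa_0$ with $a_0\in A_{\nu-p\alpha}$. By \eqref{eq:pi}, $a-a_0x^p\in xU_{\nu-\alpha}$, so $ab-a_0x^pb\in\Pi_\nu\cap xU$. Finally $a_0x^pb$ lies in $\Pi_\nu$, and it lies in $Ux$ because $\pi_R(a_0x^pb)=a_0\,d^pb=0$. The last assertion is the case $\nu=0$.
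\end{proof}

\begin{prop}\label{pr:split}
Let $\mu\ne\alpha$ and $[\mu]>0$. Every $F\in\F(\mu)$ is a sum $F_1+F_2$ of two elements of $\F(\mu)$, where $F_1$ kills $Ux$ and $F_2$ kills $xU$.
\end{prop}
\begin{proof}
Write $u\in U_\mu$ as $u_1+u_2$ with $u_1\in xU$ and $u_2\in Ux$, and set $F_i(u,v)=F(u_i,v)$. Condition \eqref{eq:F} for $\nu=\alpha$ and $\nu=\mu-\alpha$ reads $F(xU,Ux)=F(Ux,xU)=0$. It follows that $F$ kills $xU\cap Ux$, so the $F_i$ are well defined. It also follows that they kill the stated subspaces. If $u\in\Pi_\nu$, Lemma~\ref{le:split} allows us to take $u_1,u_2\in\Pi_\nu$. Hence both $F_i$ satisfy \eqref{eq:F}.
\end{proof}

\paragraph{Reflecting a form.}
The two pieces can now be transported to the weight $s\mu$.

\begin{prop}\label{pr:refl}
Let $\mu\neq\alpha$, and suppose that $[\mu]>0$ or that $\mu\in\Phi^+$. If $F\in\F(\mu)$ kills $Ux$, then $F^L\in\F(s\mu)$. If $F\in\F(\mu)$ kills $xU$, then $F^R\in\F(s\mu)$.
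\end{prop}
\begin{proof}
We treat the case where $F$ kills $Ux$. The main point is the following strengthening of \eqref{eq:F}:
\begin{equation}\label{eq:strong}
F(B_\nu,B_{\nu'})=0\qquad\text{if }\nu\notin\{0,\mu\}\text{ and }\nu+\nu'=\mu-k\alpha\text{ with }k\in\ZZ_{\ge0}\,.
\end{equation}
We may assume that $B_\nu$ and $B_{\nu'}$ are nonzero. Put $\eta=\mu-\nu$ and $\eta'=\mu-\nu'$. Then $0\le\eta,\eta'\le\mu$ and $\eta+\eta'=\mu+k\alpha$. Moreover, neither $\nu$ nor $\eta$ lies in $\ZZ\alpha$.

Suppose that there are integers $p,p'\geq0$ such that
\begin{equation}\label{eq:pp}
p+p'=k\,,\qquad A_\eta\subset d^{\,p}A\,,\qquad A_{\eta'}\subset d^{\,p'}A\,.
\end{equation}
By \eqref{eq:pi}, $B_\nu\subset\Pi_{\nu+p\alpha}+Ux$ and $B_{\nu'}\subset\Pi_{\nu'+p'\alpha}+Ux$. The two indices $\nu+p\alpha$ and $\nu'+p'\alpha$ add up to $\mu$ and differ from $0$ and $\mu$. So \eqref{eq:strong} follows from \eqref{eq:F}.

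Since $[\eta]+[\eta']=[\mu]+2k$, the existence of $p,p'$ follows from \eqref{eq:onto} when $k=0$ or $[\mu]+k\ge0$. There remains the case $k\ge1$ and $[\mu]\le-k-1$. Then $\mu$ is a long root and $\alpha$ is short. Furthermore $\alpha$ occurs in $\mu$, since it occurs in $\eta+\eta'$. The coefficient of $\alpha$ in the root $s\mu$ is thus at least $1-[\mu]$. This is at least $3$, and at least $4$ in type $G_2$. Comparison with the highest root leaves only type $F_4$ with $\alpha=\alpha_3$.

Write weights of $F_4$ by their coefficients in Bourbaki's numbering, so that $[n_1n_2n_3n_4]=2n_3-2n_2-n_4$. The long roots with $n_3\ge3$ are $1242$, $1342$ and $2342$, and only the first has a positive bracket. Hence $\mu=1222$, $[\mu]=-2$ and $k=1$. We must show that $A_\eta$ or $A_{\eta'}$ lies in $dA$. As $[\eta]+[\eta']=0$, this follows from \eqref{eq:onto} unless $[\eta]=[\eta']=0$. In that case $\eta+\eta'=1232$ and $0\le\eta,\eta'\le\mu$ give, up to order,
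\[
\eta=(i,l,l,0)\,,\qquad\eta'=(1-i,\,2-l,\,3-l,\,2)\,,\qquad i\in\{0,1\}\,,\ l\in\{1,2\}\,.
\]
If $l=1$, then $A_\eta$ is spanned by $d(e_{0100})$ for $i=0$, and by $d(e_{1100})$ and $d(e_{1000}e_{0100})$ for $i=1$. If $l=2$, then $A_{\eta'}$ is spanned by $e_{1000}^{1-i}e_{0001}e_{0011}$. Its factors commute, so it is a multiple of $d(e_{1000}^{1-i}e_{0001}^2)$. This establishes \eqref{eq:pp}, and hence \eqref{eq:strong}, in all cases.

We now check \eqref{eq:F} for $F^L$, at the weight $s\mu$ and for $\nu\notin\{0,s\mu\}$. If $\nu$ or $s\mu-\nu$ lies in $\ZZ\alpha$, one of the two subspaces is contained in $xU$, which $F^L$ kills. Otherwise, by \eqref{eq:piPi}, $F^L(\Pi_\nu,\Pi_{s\mu-\nu})$ is contained in the sum of the $F(B_{s\nu-k\alpha},B_{\mu-s\nu-l\alpha})$ with $k,l\ge0$. These vanish by \eqref{eq:strong}.
\end{proof}

\paragraph{Reflecting a support.}
Let $\gamma\neq\alpha$ be a positive root and $c$ a nonzero functional on $U_\gamma$. If $c^L(\Pi_\nu)\ne0$, then \eqref{eq:piPi} gives $c(B_{s\nu-k\alpha})\neq0$ for some $k\ge0$. Together with its mirror image, this reads
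\begin{equation}\label{eq:supp}
P(c^L)\subset sP(c)-\ZZ_{\ge0}\,\alpha\,,\qquad P(c^R)\subset sP(c)+\ZZ_{\ge0}\,\alpha\,.
\end{equation}
Note also that $c$ kills $xU$ exactly when $\alpha\notin P(c)$, and kills $Ux$ exactly when $\gamma-\alpha\notin P(c)$. Since $(s\theta)(s\nu\mp k\alpha)=\theta(\nu)\pm k\theta(\alpha)$, we obtain the following lemma.

\begin{lemm}\label{le:stab}
Let $\theta\in E^*$.
\begin{enumerate}
\item[(i)] If $\theta(\alpha)\le0$ and $\theta\le0$ on $P(c)$, then $s\theta\le0$ on $P(c^L)$.
\item[(ii)] Let $c$ be $\theta$-stable. If $\theta(\alpha)<0$, then $c$ kills $Ux$ and $c^L$ is $s\theta$-stable. If $\theta(\alpha)>0$, then $c$ kills $xU$ and $c^R$ is $s\theta$-stable.
\end{enumerate}
\end{lemm}

\section{The classification of the bricks and of the forms}\label{sec:bricks}

\paragraph{Dual root vectors.}
Let $\gamma\in\Phi^+$ and $\theta\in E^*$ with $\theta(\gamma)=0$. Decompose $\n=\n_>\oplus\n_0\oplus\n_<$ according to the sign of $\theta$ on the roots. The PBW theorem gives $U=U(\n_0)\oplus(\n_>U+U\n_<)$.

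A functional $c$ on $U_\gamma$ satisfies $\theta\le0$ on $P(c)$ if and only if it kills $\n_>U+U\n_<$. Indeed, $U_\nu\subset\n_>U$ whenever $\theta(\nu)>0$. Conversely, the weight $\gamma$ parts of $e_\beta U$ and $Ue_\beta$ lie in $\Pi_\beta$ and $\Pi_{\gamma-\beta}$.

Suppose that $\gamma$ is not a sum of two or more positive roots on which $\theta$ vanishes. Then $U(\n_0)_\gamma=\CC e_\gamma$. So there is a unique functional $c_\theta$ with $c_\theta(e_\gamma)=1$ and $\theta\le0$ on $P(c_\theta)$, and any functional with the latter property is a multiple of it.

Let $C_j=\{\theta\in E^*\ |\ \theta(\alpha_j)=0,\ \theta(\alpha_i)>0\text{ for }i\neq j\}$. If $\gamma=w\alpha_j$ is positive, then $c_\theta$ is defined for all $\theta\in wC_j$, and does not depend on $\theta$ in this cone. We denote it by $c_{w,j}$.

\begin{prop}\label{pr:bricks}
Every brick is stable for some $\theta$. It is a multiple of some $c_{w,j}$ such that $s_j$ is the only right descent of $ws_j$. In particular there are, up to scalars, at most $N-r$ bricks in all.
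\end{prop}
\begin{proof}
Let $c_0$ be a brick of weight $\gamma_0$. Suppose that a brick $c_k$ of weight $\gamma_k$ has been constructed, and that $\gamma_k$ is not simple. Since $U_{\gamma_k}\subset\sum_ie_iU$, some simple root $\alpha=\alpha_{i_{k+1}}$ lies in $P(c_k)$. Then $\gamma_k-\alpha\notin P(c_k)$, so $c_k$ kills $Ux$. By Proposition~\ref{pr:refl}, $c_{k+1}=c_k^L$ is a brick of weight $\gamma_{k+1}=s_{i_{k+1}}\gamma_k$.

Put $w_k=s_{i_1}\cdots s_{i_k}$, and let $\xi\in E^*$ be negative on $\Phi^+$. By Lemma~\ref{le:stab}(i) and induction, $w_k^{-1}\xi\le0$ on $P(c_k)$. In particular $\xi(w_k\alpha_{i_{k+1}})\le0$, so the root $w_k\alpha_{i_{k+1}}$ is positive. The word $s_{i_1}s_{i_2}\cdots$ is therefore reduced, and the process must stop. Say it stops at $\gamma_m=\alpha_j$, and put $w=w_m$.

Let $\theta\in C_j$ and $\theta_k=s_{i_{k+1}}\cdots s_{i_m}\theta$. The functional $c_m$ is $\theta_m$-stable. For $1\le k\le m$, the root $\beta=s_{i_m}\cdots s_{i_{k+1}}\alpha_{i_k}$ is positive because the word is reduced. It differs from $\alpha_j$ because $\gamma_k\neq\alpha_{i_k}$. Thus $\theta_k(\alpha_{i_k})=\theta(\beta)>0$. By Lemma~\ref{le:stab}(ii) and descending induction, $c_{k-1}=\pm c_k^R$ is $\theta_{k-1}$-stable. So $c_0$ is $w\theta$-stable, and is a multiple of $c_{w,j}$.

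Among the pairs $(w,j)$ with this last property, take one with $w$ of minimal length. Suppose that $ws_j$ has a second right descent $s_l$. It is then the longest element of the coset $w\langle s_j,s_l\rangle$. Let $u$ be the shortest element of this coset, so that $\ell(u)<\ell(w)$. The roots $u\alpha_j$ and $u\alpha_l$ are the simple roots of the positive roots in their plane. The root $\gamma_0=-ws_j\alpha_j$ is one of these two, say $u\alpha_{j'}$.

Let $\theta'$ vanish on $\alpha_j,\alpha_l$ and be positive on the other simple roots. Then $\theta''=u\theta'=w\theta'$ vanishes only on the roots of that plane, so $c_{\theta''}$ is defined. Since $\theta''$ lies in the closures of both $wC_j$ and $uC_{j'}$, it is nonpositive on $P(c_{w,j})$ and on $P(c_{u,j'})$. Uniqueness gives $c_{w,j}=c_{\theta''}=c_{u,j'}$, which contradicts minimality.
\end{proof}

From now on, bricks of weight $\gamma$ are normalized by $c(e_\gamma)=1$.

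\paragraph{Linear independence.}
For a subspace $Y\subset E$, let $I(Y)\subset U$ be the span of the products $e_{\beta_1}\cdots e_{\beta_k}$ in which $\beta_1,\dots,\beta_k$ are linearly independent modulo $Y$. We only need the case $Y=0$ of the next statement, but the induction requires all $Y$.

\begin{prop}\label{pr:indep}
Let $\gamma\in\Phi^+$ with $\gamma\notin Y$. Let $c_1,\dots,c_m$ be pairwise non-proportional functionals on $U_\gamma$, where $c_l$ is $\theta_l$-stable for some $\theta_l$ vanishing on $Y$. Then their restrictions to $I(Y)_\gamma$ are linearly independent.
\end{prop}
\begin{proof}
We use induction on $\hgt\gamma$, and assume $m\ge1$. If $\gamma$ is simple, the claim is clear since $e_\gamma\in I(Y)$. Otherwise choose a simple root $\alpha$ with $[\gamma]>0$.

By Lemma~\ref{le:split}, each $P(c_l)$ contains $\alpha$ or $\gamma-\alpha$, so $\theta_l(\alpha)\neq0$. Hence $\alpha\notin Y+\RR\gamma$, and the subspace $Y'=Y+\RR\alpha=sY+\RR\alpha$ contains neither $\gamma$ nor $s\gamma$. The space $I(Y')$ is an $sl_2$-submodule of $A$, stable under $\dot s$. Both $I(Y')$ and $xI(Y')$ are contained in $I(Y)$.

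Suppose that $\varphi=\sum_la_lc_l$ kills $I(Y)$. Write $\varphi=\varphi_-+\varphi_+$ according to the sign of $\theta_l(\alpha)$. By Lemma~\ref{le:stab}(ii), $\varphi_-$ kills $Ux$ and $\varphi_+$ kills $xU$. For $a\in I(Y')_{\gamma-\alpha}$ we get
\[
\varphi_-(da)=\varphi_-(xa)=\varphi(xa)=0\,.
\]
As $[\gamma]>0$, the elements $da$ fill $I(Y')_\gamma$. So $\varphi_-$ kills $I(Y')$, and then so does $\varphi_+$. The reflections $\psi_-=\varphi_-^L$ and $\psi_+=\varphi_+^R$ therefore kill $I(Y')$ too.

We claim that $\psi_-+\psi_+$ kills $I(sY)$. On a defining product of $I(sY)$ which does not contain $x$, it agrees with $\varphi\circ\dot s$ and thus vanishes. Any other defining product has the form $axb$, where $ab$ is a defining product of $I(Y')$. By \eqref{eq:pi}, both projections of $axb$ lie in $I(Y')$. This proves the claim.

Now $\psi_-+\psi_+$ is a combination of the functionals $c_l^L$ with $\theta_l(\alpha)<0$ and $c_l^R$ with $\theta_l(\alpha)>0$. They are $s\theta_l$-stable, and within each of the two groups they are pairwise non-proportional. Apply the induction hypothesis to $(s\gamma,sY)$. It shows that each $c_l^L$ with $a_l\neq0$ is proportional to some $c_{l'}^R$ of the second group. This $c_l^L$ is then stable for both $s\theta_l$ and $s\theta_{l'}$, which have opposite signs on $\alpha$. Hence it is stable for a convex combination of them vanishing on $Y'$.

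Since $\psi_-$ kills $I(Y')$, the induction hypothesis for $(s\gamma,Y')$ shows that all the coefficients $a_l$ of the first group vanish. The same argument applies to the second group.
\end{proof}

\paragraph{The spaces of forms.}
We can now compute $\F(\mu)$.

\begin{prop}\label{pr:forms}
Let $\mu\in Q_+$ be nonzero. If $\mu$ is not a root, then $\F(\mu)=0$. If $\mu$ is a root, then $\F(\mu)$ is spanned by the forms $c\otimes c$, where $c$ runs over the bricks of weight $\mu$.
\end{prop}
\begin{proof}
We use induction on $\hgt\mu$. If $\mu$ is a simple root, $U_\mu$ has dimension one and the claim is clear. Otherwise choose a simple root $\alpha$ with $[\mu]>0$. By Proposition~\ref{pr:split} and mirror symmetry, it suffices to treat a form $F\in\F(\mu)$ which kills $Ux$. Then $F=(F^L)^R$, and $F^L\in\F(s\mu)$ by Proposition~\ref{pr:refl}.

The weight $s\mu$ is nonzero and has smaller height than $\mu$. If it is not a positive root, then $F^L=0$ and so $F=0$. If it is a positive root, then so is $\mu$, and $F^L=\sum_ca_c\,c\otimes c$, the sum being over the bricks of weight $s\mu$. These bricks are linearly independent by Propositions~\ref{pr:bricks} and~\ref{pr:indep}. Since $F^L$ kills $xU$, each $c$ with $a_c\neq0$ kills $xU$. For such $c$, Proposition~\ref{pr:refl} at the root $s\mu$ shows that $c^R$ is a brick of weight $\mu$. Finally, $F=\sum_ca_c\,c^R\otimes c^R$.
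\end{proof}

\section{A minimal set of generators for every simple Lie algebra}\label{sec:main}

\paragraph{The lower bound.}
Let $\epsilon:\Z\to\CC$ be the character given by the trivial representation. A \emph{point derivation} is a linear map $D:\Z\to\CC$ such that
\[
D(zz')=\epsilon(z)D(z')+D(z)\epsilon(z')\,.
\]
It is determined by its values on any generating set. The dimension of the space of point derivations is therefore a lower bound for the number of generators.

\begin{prop}\label{pr:lower}
The algebra $\Z$ has $N$ linearly independent point derivations.
\end{prop}
\begin{proof}
Fix $i$. Let $\varpi_i$ be the fundamental weight, let $\omega_i\in E^*$ give the coefficient of $\alpha_i$, and let $\Delta_i=\{\beta\in\Phi\ |\ \omega_i(\beta)=-1\}$. For $t\in\CC$, consider the generalized Verma module generated by a highest weight vector $v$ of weight $t\varpi_i$ with $f_jv=0$ for $j\ne i$. Its other weights are of the form $t\varpi_i+\nu$ with $\omega_i(\nu)<0$. The algebra $\Z$ acts on $v$ by a character $\chi_{i,t}$. It depends polynomially on $t$, and $\chi_{i,0}=\epsilon$.

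The weight spaces with $\omega_i(\nu)=-1$ form an irreducible module over the subalgebra generated by the $e_j,f_j$ with $j\ne i$. This module has highest weight vector $f_iv$ and does not depend on $t$. The $\nu$ which occur in it are the elements of $\Delta_i$, each with multiplicity one.

Choose a closed walk in $\Delta_i$, starting at $-\alpha_i$, which has steps $\pm\alpha_j$ and visits every element. Let $y_i$ be the corresponding word in the $e_j,f_j$, and put $z_i=e_iy_if_i\in\Z$. Each step is a nonzero map between one-dimensional weight spaces, so
\begin{equation}\label{eq:chi}
\chi_{i,t}(z_i)=\lambda_i\,t\qquad\text{with }\lambda_i\neq0\,.
\end{equation}

Let $w$ run over representatives of $W/W_i$, lifted to automorphisms $\dot w$ of $\g$. Define
\[
z_{i,w}=\dot w(z_i)\,,\qquad D_{i,w}=\frac{d}{dt}\Big|_{t=0}\chi_{i,t}\circ\dot w^{-1}\,.
\]
These are $N$ point derivations, and $D_{i,w}(z_{i,w})\neq0$ by \eqref{eq:chi}.

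Suppose that $D_{i',w'}(z_{i,w})\neq0$. The partial products of $z_{i,w}$, read from the right, take every weight in $w\Delta_i$. None of them annihilates the highest weight vector of the module defining $\chi_{i',t}\circ\dot w'^{-1}$, for some $t$. Hence $w'\omega_{i'}<0$ on $w\Delta_i$. Every root on which $w\omega_i$ is negative is a sum of elements of $w\Delta_i$, so $w'\omega_{i'}$ is negative on all these roots. The nilradical of one maximal parabolic subalgebra is thus contained in that of the other. By maximality they coincide, and $(i',w')=(i,w)$. The matrix $\big(D_{i',w'}(z_{i,w})\big)$ is therefore diagonal and invertible.
\end{proof}

\paragraph{The generators.}
For $\gamma\in\Phi^+$, let $b_\gamma$ be the number of bricks of weight $\gamma$. By Propositions~\ref{pr:bricks} and~\ref{pr:indep}, these bricks are linearly independent on $I(0)_\gamma$. We can therefore select $b_\gamma$ products
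\begin{equation}\label{eq:u}
u=e_{\beta_1}\cdots e_{\beta_k}\,,\qquad\beta_1+\dots+\beta_k=\gamma\,,\qquad\beta_1,\dots,\beta_k\in\Phi^+\text{ linearly independent},
\end{equation}
such that the square matrix $\big(c(u)\big)_{c,u}$ is invertible. Let $\mathcal B_\gamma$ be any such selection.

\begin{theo}\label{th:main}
Let $\g$ be a complex simple Lie algebra of rank $r$, and let $N$ be the number of its maximal parabolic subalgebras containing the Cartan subalgebra $\h$. The centralizer $\Z$ of $\h$ in $U(\g)$ is generated by a basis of $\h$ and the monomials
\begin{equation}\label{eq:gens}
f_\gamma\,u\,,\qquad\gamma\in\Phi^+,\ u\in\mathcal B_\gamma\,.
\end{equation}
This set has exactly $N$ elements, all of degree at most $r+1$. No set with fewer than $N$ elements generates $\Z$.
\end{theo}
\begin{proof}
Take $S_\gamma=\{e_\gamma\}\times\mathcal B_\gamma$ for $\gamma\in\Phi^+$, and $S_\mu=\emptyset$ if $\mu$ is not a root. By Proposition~\ref{pr:forms}, $\F(\mu)=0$ in the second case. In the first case, any $F\in\F(\gamma)$ can be written $\sum_ca_c\,c\otimes c$, and $F(e_\gamma,u)=\sum_ca_c\,c(u)$. If this vanishes for all $u\in\mathcal B_\gamma$, then $F=0$. Proposition~\ref{pr:crit} now shows that the given elements generate $\Z$.

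Their number $r+\sum_\gamma b_\gamma$ is at most $N$ by Proposition~\ref{pr:bricks}. Every generating set has at least $N$ elements by Proposition~\ref{pr:lower}. The bound on the degree follows from $k\le r$ in \eqref{eq:u}.
\end{proof}

Since the two bounds meet, the $N-r$ functionals listed in Proposition~\ref{pr:bricks} are distinct and are all bricks. Thus $b_\gamma$ is the number of $v\in W$ having a single right descent $s_j$ and satisfying $-v\alpha_j=\gamma$. The entries $c(u)$ needed to select $\mathcal B_\gamma$ are obtained by PBW reordering in $U(\n)$.

\section{Particular examples}\label{sec:ex}

\subsection{The Lie algebra $gl_n$ and its Casimir elements}

For $sl_n$, the products \eqref{eq:u} correspond, up to the order of their factors, to increasing sequences of at least two indices. There are $2^n-n-1=N-r$ such sequences. They can be traded for Casimir elements, as happens for $sl_3$ in \cite{CGPV}. For a subset $I\subset\{1,\dots,n\}$ with $k\ge1$ elements, put
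\[
C_I=\sum_{i_1,\dots,i_k\in I}e_{i_1i_2}e_{i_2i_3}\cdots e_{i_ki_1}\,.
\]
This element is central in the enveloping algebra of the subalgebra $gl_I$ on the indices $I$.

\begin{theo}\label{th:gl}
The $2^n-1$ elements $C_I$ generate the centralizer of the diagonal matrices in $U(gl_n)$, and no smaller set does.
\end{theo}
\begin{proof}
The centralizer is a polynomial ring in one variable over that of $sl_n$. Proposition~\ref{pr:lower} thus provides $2^n-1$ independent point derivations, which gives the lower bound.

Let $B$ be the subalgebra generated by the $C_I$. For the PBW filtration, $\operatorname{gr}B$ is a Poisson subalgebra of $S(gl_n)^\h$. The latter is generated by the cycles $(i_1\dots i_k)=e_{i_1i_2}\cdots e_{i_ki_1}$ with distinct indices. Assume that $\operatorname{gr}B$ contains all cycles of length less than $k$, and let $|I|=k$. Up to products of shorter cycles, the symbol of $C_I$ is $k$ times the sum of all cycles of length $k$ on $I$. This sum therefore lies in $\operatorname{gr}B$. For $k\le2$ it has a single term. For $k\ge3$ we use
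\[
\{(i\,j),(i\,a\dots b)\}=(i\,j\,a\dots b)-(j\,i\,a\dots b)\,,
\]
which shows that all its terms are congruent modulo $\operatorname{gr}B$. Hence each of them lies in $\operatorname{gr}B$, and we conclude by induction.
\end{proof}

The element $C_I$ belongs to the Gelfand--Tsetlin subalgebra attached to any ordering of the indices which begins with $I$. So the Gelfand--Tsetlin subalgebras of the $n!$ orderings generate the whole centralizer. In particular, they act irreducibly together on every weight space of every simple weight module. By \cite{MTL}, this fails for $n\ge4$ if one keeps only the centre and the $C_I$ with $|I|\le2$.

The proof also shows that the elements of degree less than $n$ lie in the algebra generated by the $2^n-2$ elements $C_I$ with $|I|<n$. The degree bound of Theorem~\ref{th:main} is therefore attained in type $A$.

\subsection{Rank two}

In rank two, a non-simple positive root $\gamma$ has the two bricks $c_\theta$ and $c_{-\theta}$, where $\theta\neq0$ vanishes on $\gamma$. Choose any decomposition $\gamma=\beta+\beta'$ into positive roots. Exactly one of the two bricks vanishes on $e_\beta e_{\beta'}$, so we may take $\mathcal B_\gamma=\{e_\gamma,e_\beta e_{\beta'}\}$. Thus $\Z$ is generated by $\h$, the elements $f_\gamma e_\gamma$ for all $\gamma\in\Phi^+$, and one element $f_\gamma e_\beta e_{\beta'}$ for each non-simple $\gamma$. This gives $6$, $8$ and $12$ generators for $A_2$, $B_2$ and $G_2$.

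For $G_2$, compare this with the Poisson algebra $S(\g)^\h$, with augmentation ideal $\mathfrak m$. The space $\mathfrak m/\mathfrak m^2$ has dimensions $2$, $6$ and $10$ in degrees $1$, $2$ and $3$. The Chevalley involution fixes the six quadratic monomials, and exchanges the lines of the ten cubic monomials in pairs. Poisson brackets therefore span at most five dimensions in degree $3$, and they contribute nothing in lower degree. So at least $2+6+5=13$ Poisson generators are needed.

\section{The centralizer of the Cartan part in $U_q(\g)$}\label{sec:q}

Let $U_q(\g)$ be the quantum group over $\CC(q)$, with generators $E_i$, $F_i$ and $K_i^{\pm1}$. We use its triangular decomposition and the automorphisms $T_w$ of Lusztig \cite{Lus,Jan}. The $T_w$ preserve the counit and send elements of weight $\nu$ to elements of weight $w\nu$. We also use two standard facts about specialization:
\begin{itemize}
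\item Over the local ring $\mathcal A=\CC[q]_{(q-1)}$, the subalgebra generated by the $E_i$ has free weight components, and its reduction at $q=1$ is $U(\n)$.
\item Integrable highest weight modules are irreducible and have the classical characters.
\end{itemize}
The centralizer $\Z_q$ of the $K_i$ is the weight zero part of $U_q(\g)$.

\begin{theo}\label{th:q}
The algebra $\Z_q$ is generated by $K_1^{\pm1},\dots,K_r^{\pm1}$ and $N-r$ further elements. Fewer further elements do not suffice.
\end{theo}
\begin{proof}
Let $\tau$ be the anti-involution which exchanges $E_i$ with $F_i$ and fixes $K_i$. Relation \eqref{eq:prod} holds unchanged, with $U(\h)$ replaced by the algebra generated by the $K_i^{\pm1}$.

By the proof of Theorem~\ref{th:main}, equality \eqref{eq:span} holds at $q=1$ with $N-r$ pairs $(a,u)$ in all. Lift these pairs to $\mathcal A$. By Nakayama's lemma, \eqref{eq:span} holds over $\mathcal A$, and hence over $\CC(q)$. The induction in Proposition~\ref{pr:crit} then gives the first assertion.

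For the second assertion we follow Proposition~\ref{pr:lower}. Let $K_i$ act on the highest weight vector by a generic scalar $t$, and let $K_j$ act by $1$ for $j\neq i$. The resulting character $\chi_{i,t}$ is a Laurent polynomial in $t$, equal to the counit at $t=1$. By the Serre relations, $F_iv$ generates an integrable highest weight module for the generators of index $j\ne i$. Its weights are again given by $\Delta_i$, with multiplicity one. For $z_i=E_iy_iF_i$, relation \eqref{eq:chi} becomes $\chi_{i,t}(z_i)=\lambda_i(t-t^{-1})$ with $\lambda_i\neq0$.

Replace $\dot w$ by $T_w$ and differentiate at $t=1$. The same argument on weights gives $N$ linearly independent point derivations. A point derivation is determined by its values on $K_1,\dots,K_r$ and on the further generators. There are thus at least $N-r$ of the latter.
\end{proof}

\section{Conclusion}

The six generators of the centralizer for $sl_3$ are now one case of a general rule: $\Z$ needs exactly as many generators as there are maximal parabolic subalgebras containing $\h$. For $gl_n$, the result singles out one Casimir element for each nonempty set of indices.

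The natural next problem is to find a minimal set of relations for these generators, extending the Racah relations of \cite{CGPV}. The filtration \eqref{eq:prod} relates this to the second homology of the graded algebra $\bigoplus_\mu U_\mu^{\rm op}\otimes U_\mu$, whose first homology is computed by Proposition~\ref{pr:forms}. For $sl_3$, the three relations other than those expressing centrality occur in weights which are sums of two positive roots. We do not know whether this persists. The cases of Lie superalgebras and of quantum groups at roots of unity are also left open.

\end{document}
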